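\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\newtheorem*{example*}{Example}

\begin{document}

\title[Relator Shapes and Hilbert 90]{Relator Shapes of Pro-$p$
Absolute Galois Groups and Hilbert's Theorem 90}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\parskip 8pt plus 2pt

Fix a prime $p$, and write $G_F$ for the absolute Galois group of a
field $F$. Benson, Lemire, Min\'a\v{c} and Swallow \cite{BLMS} found
commutator relations that cannot hold in $G_F$ when it is a
pro-$p$-group. We give a short, direct proof of their theorem. In
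section~\ref{se:t} we derive two facts about a small quotient of
$G_F$ from Hilbert's Theorem~90, and in section~\ref{se:main} we
read off the theorem from them. The later sections are not needed
for this. Section~\ref{se:real} reproves the classification of these
quotients \cite[Theorem~A.2]{BLMS}, and section~\ref{se:ex} shows
that the theorem is sharp.

Throughout, subgroups are closed and homomorphisms are continuous.
We put $[\sigma,\tau]=\sigma\tau\sigma^{-1}\tau^{-1}$ and write
${}^n[\sigma,\tau]$ for the result of applying $[\sigma,\cdot\,]$ to
$\tau$ a total of $n$ times. The elements ${}^n[\sigma,\delta]$ with
$\delta\in\Delta$ generate the subgroup ${}^n[\sigma,\Delta]$, and
$\Phi(\Delta)=\Delta^p[\Delta,\Delta]$.

\begin{theorem}[{\cite[Theorem A.1]{BLMS}}, with (2) corrected]
\label{th:1}
Suppose that $p$ is odd, that $\Delta$ has index $p$ in a
pro-$p$-group $\Gamma$, and that $\sigma\in\Gamma\setminus\Delta$.
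Set $\Psi={}^{p-1}[\sigma,\Delta]\Phi(\Delta)$. Each of the
following prevents $\Gamma$ from being an absolute Galois group.
\begin{enumerate}
\item There are $\tau\in\Delta$ and $2\le e\le p-2$ with
\[
 {}^e[\sigma,\tau]\notin\Psi,\qquad
 {}^{e+1}[\sigma,\tau]\in\Phi(\Delta).
\]
The value $e=1$ is also allowed if $\Gamma/\Lambda\simeq\Z/p^2\Z$
for some normal subgroup $\Lambda$ of $\Gamma$ contained in $\Delta$.
\item There are $\tau_1,\tau_2\in\Delta$ with
$[\sigma,\tau_i]\notin\Psi$ and ${}^2[\sigma,\tau_i]\in\Phi(\Delta)$
for $i=1,2$, and
\[
 \langle[\sigma,\tau_1]\rangle\Psi\ne
 \langle[\sigma,\tau_2]\rangle\Psi.
\]
\item $\sigma^p\in{}^2[\sigma,\Delta]\Phi(\Delta)$.
\end{enumerate}
\end{theorem}

Parts (1) and (3) are exactly as in \cite{BLMS}. The displayed
inequality in (2) is printed there with $\Phi(\Delta)$ in place of
$\Psi$. \emph{In that form the statement is false}, and
section~\ref{se:ex} gives a counterexample for every odd $p$. The
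form above is the one that the argument in \cite{BLMS} establishes.

The proof in \cite{BLMS} goes through the classification. It rests
on the decomposition of $E^\times/E^{\times p}$ into indecomposable
modules, for $E/F$ cyclic of degree $p$, due to Min\'a\v{c} and
Swallow \cite{MS1,MS2}. It also uses Albert's embedding criterion
and, in characteristic $p$, the theorems of Witt and Kurosh. Our
proof of Theorem~\ref{th:1} decomposes no module and quotes only
Kummer theory, Artin--Schreier theory and Hilbert~90.

That the restrictions ultimately come from Hilbert~90 is known
\cite{MS1,CM}. The closest earlier argument is \cite[Lemma~1]{MS1},
where one divides an element by a $p$th root of its norm and applies
Hilbert~90, within an induction on the length of a cyclic module. We
take that step once, on the dual side, and the induction and the case
distinctions disappear. The Kummer generator in
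Proposition~\ref{pr:key}(b) serves the same purpose in \cite{BLMS}.
Formula \eqref{eq:norm} is a case of the classical duality between
transfer and norm, and the last step in characteristic $p$ is the
classical construction of a cyclic extension of degree $p^2$.

\section{$T$-groups}\label{se:t}

Following \cite{BLMS}, we call a pro-$p$-group $T$ a
\emph{$T$-group} if it has an elementary abelian subgroup $N$,
possibly trivial, of index $p$. A cyclic extension $E/F$ of degree
$p$ gives the $T$-group $T_{E/F}=G_F/\Phi(G_E)$, with
$N=G_E/\Phi(G_E)$.

Write $N$ additively, choose $\sigma\in T\setminus N$, and put
\[
 s=\sigma-1\colon N\to N,\quad n\mapsto[\sigma,n],
 \qquad\qquad c=\sigma^p\in\ker s.
\]
As operators on $N$ we have $s^p=0$ and
$s^{p-1}=1+\sigma+\dots+\sigma^{p-1}$. Hence for all $n\in N$,
\begin{equation}\label{eq:power}
 (n\sigma)^p=s^{p-1}n+c\ \in\ W:=\Fp c+s^{p-1}N.
\end{equation}

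\begin{proposition}\label{pr:key}
Let $p$ be odd and $T=T_{E/F}$, where $F$ contains a primitive $p$th
root of unity or has characteristic $p$. Then
\[
 \textup{(a)}\ \ \ker s\cap sN\subset W,
 \qquad\qquad
 \textup{(b)}\ \ c\notin s^2N.
\]
\end{proposition}

\begin{proof}
Lift $\sigma$ to $G_F$, and let $\Nm$ and $\Tr$ be the norm and trace
of $E/F$. Since $W$ is closed, (a) will follow if every character of
$N$ that kills $W$ also kills $\ker s\cap sN$.

\emph{The case $\chr F\ne p$.} By Kummer theory the characters of
$N$ are the maps $\langle\delta,x\rangle=\delta(y)/y$, where
$x\in E^\times$ and $y^p=x$. As $\sigma$ fixes $\mu_p$, we have
$\langle\sigma\delta\sigma^{-1},\sigma x\rangle
=\langle\delta,x\rangle$, and so
\begin{equation}\label{eq:adj}
 \langle sn,x\rangle=\langle n,x'\rangle,
 \qquad\text{where } x':=\sigma^{-1}(x)/x.
\end{equation}
For $\gamma\in G_E\sigma$, the product
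$z=y\,\gamma(y)\cdots\gamma^{p-1}(y)$ is a $p$th root of $\Nm x$, and
$\gamma(z)/z=\gamma^p(y)/y$. All $p$th roots of $\Nm x$ give the same
ratio, since $\mu_p\subset F$. Thus
\begin{equation}\label{eq:norm}
 \langle\gamma^p,x\rangle=\gamma(z)/z
 \qquad\text{whenever } \gamma\in G_E\sigma \text{ and } z^p=\Nm x.
\end{equation}

(a). Suppose that $x$ kills $W$, and let $z^p=\Nm x$. By
\eqref{eq:power} and \eqref{eq:norm}, $z$ is fixed by the coset
$G_E\sigma$, which generates $G_F$. So $z\in F$ and $\Nm(x/z)=1$.
Hilbert~90 gives $x=zw'$ with $w\in E^\times$. If $n=sm$ and $sn=0$,
then \eqref{eq:adj} and $z'=1$ yield
\[
 \langle n,x\rangle=\langle sm,z\rangle\langle n,w'\rangle
 =\langle m,z'\rangle\langle sn,w\rangle=1.
\]

(b). Write $E=F(\alpha)$ with $\alpha^p\in F$. Then
$\alpha'\in\mu_p$, so $\alpha''=1$ and $\alpha$ kills $s^2N$. Since
$p$ is odd, $\Nm\alpha=\alpha^p$, and \eqref{eq:norm} gives
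$\langle c,\alpha\rangle=\sigma(\alpha)/\alpha\ne1$.

\emph{The case $\chr F=p$.} Now the characters are
$\langle\delta,x\rangle=\delta(y)-y$, where $x\in E$ and
$\wp(y):=y^p-y=x$. Formulas \eqref{eq:adj} and \eqref{eq:norm} hold
additively, with the same proofs, for $x'=\sigma^{-1}(x)-x$ and
$\wp(z)=\Tr x$. Choose $v\in E$ with $\Tr v=1$, and note that $\Tr$
commutes with $\wp$.

(a). If $x$ kills $W$, then $z\in F$ as before, so
$\Tr(x-\wp(zv))=0$. Additive Hilbert~90 gives $x=\wp(zv)+w'$ with
$w\in E$. Hence $x$ kills $\ker s$.

(b). Since $\Tr\wp(v)=0$, there is $x\in E$ with
$\sigma(x)-x=\wp(v)$. Then $x'\in\wp(E)$, so $x$ kills $sN$. If
$\wp(y)=x$, then $\sigma(y)-y=v+j$ with $j\in\Fp$, and
$\langle c,x\rangle=\sigma^p(y)-y=\Tr(v+j)=1\ne0$.
\end{proof}

\section{Proof of Theorem~\ref{th:1}}\label{se:main}

\begin{proof}[Proof of Theorem~\ref{th:1}]
Assume that $\Gamma=G_F$, and let $E$ be the fixed field of $\Delta$.
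If $\chr F\ne p$, then $[F(\mu_p):F]$ is a power of $p$ dividing
$p-1$, so $\mu_p\subset F$. Hence Proposition~\ref{pr:key} applies to
$N=\Delta/\Phi(\Delta)$. In $N$ the element ${}^e[\sigma,\tau]$
becomes $s^e\tau$, and ${}^e[\sigma,\Delta]\Phi(\Delta)$ is the
preimage of $s^eN$.

(1). The element $s^e\tau$ lies in $\ker s\cap sN$ but not in
$s^{p-1}N$. By (a), $s^e\tau=\lambda c+s^{p-1}m$ with $m\in N$ and
$\lambda\in\Fp^\times$. Therefore $c\in s^eN$. For $e\ge2$ this
contradicts (b). For $e=1$ it says that
$\sigma^p\in[\sigma,\Delta]\Phi(\Delta)\subset\Lambda$, which is
impossible because $\sigma$ generates $\Gamma/\Lambda\simeq\Z/p^2\Z$.

(2). By (a), $s\tau_1$ and $s\tau_2$ give nonzero elements of
$W/s^{p-1}N$. This group has order at most $p$, so each of them
generates it, contrary to the hypothesis.

(3). The hypothesis says that $c\in s^2N$, contrary to (b).
\end{proof}

\section{The $T$-groups That Occur over Fields}\label{se:real}

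Let $T_{(i)}$ be the lower central series of a $T$-group $T$, with
$T_{(1)}=T$. As in \cite{BLMS}, for $2\le i\le p$ let $t_i$ be the
dimension of the Pontrjagin dual of
$(Z(T)\cap T_{(i)})/(Z(T)\cap T_{(i+1)})$, and let $u$ be the largest
$i\le p$ with $T^p\subset T_{(i)}$.

\begin{theorem}[{\cite[Theorem A.2]{BLMS}}]\label{th:2}
For odd $p$, a $T$-group is isomorphic to some $T_{E/F}$, with $F$ as
in Proposition~\ref{pr:key}, if and only if
\begin{equation}\label{eq:cond}
 u\le2,\qquad t_2=u-1,\qquad t_i=0\quad(3\le i<p).
\end{equation}
For $p=2$ every $T$-group is isomorphic to some $T_{E/F}$. In both
cases $F$ may be chosen of characteristic $0$ with $G_F$ pro-$p$.
\end{theorem}

We first express the invariants through $s$ and $c$. The group $T/sN$
is abelian and $[T,s^iN]=s^{i+1}N$, so $T_{(i+1)}=s^iN$ for $i\ge1$.
Every element outside $N$ is a power of an element of $N\sigma$, so
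$T^p=W$ by \eqref{eq:power}. Put $Z_i=\ker s\cap s^iN$. Then $t_i$ is
the dimension of the dual of $Z_{i-1}/Z_i$, and $u$ is the largest
$i\le p$ with $c\in s^{i-1}N$.

To construct fields we split off the free part of $N$, realize what
is left, and then restore the free part. The power series fields in
the second step are those used in \cite{MS2}. The third step replaces
the free product theorem of Efrat and Haran \cite{EH} and the cup
product calculations of \cite{MS2}. It combines two familiar devices:
the Kummer construction of a wreath product, and passage to a minimal
subgroup with a given image. We write $G=T/N$.

\begin{lemma}\label{le:form}
Let $T$ be a $T$-group, satisfying \eqref{eq:cond} if $p$ is odd.
Then $T=M\rtimes T_0$, where $M\simeq(\Fp G)^I$ and
$T_0=B\times(\Z/p\Z)^J$ for some sets $I$ and $J$, and $B$ is one of
\begin{enumerate}
\item[(i)] $\langle\sigma\mid\sigma^{p^2}=1\rangle$;
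\item[(ii)] $\langle\sigma,\tau\mid\sigma^{p^2}=\tau^p=1,\
\tau\sigma\tau^{-1}=\sigma^{1+p}\rangle$, with $p$ odd;
\item[(iii)] $\langle\sigma\mid\sigma^2=1\rangle$, with $p=2$.
\end{enumerate}
Here $N=M\times N_0$, where $N_0$ is generated by $\sigma^p$,
$(\Z/p\Z)^J$ and, in case \textup{(ii)}, $\tau$.
\end{lemma}

\begin{proof}
Every module over $\Fp G=\Fp[s]/(s^p)$ is a direct sum of cyclic
modules. By duality $N$ is a product of cyclic modules, and for
$i\ge2$ the description of $t_i$ above shows that $t_i$ of the
factors have dimension $i$. Let $M$ be the product of the factors of
dimension $p$, and $N_0$ the product of the others. The
$M$-component of $c$ is killed by $s$, so it equals $s^{p-1}m$ for
some $m\in M$. By \eqref{eq:power}, replacing $\sigma$ with
$m^{-1}\sigma$ makes $c\in N_0$. Then $T=M\rtimes T_0$ with
$T_0=N_0\langle\sigma\rangle$.

If $u=1$, then $sN_0=0$ and $c\ne0$, giving (i). If $u=2=p$, then
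$c\in sN_0=0$, giving (iii). If $u=2<p$, then $N_0$ has one factor of
dimension $2$, its other factors have dimension $1$, and $c$ spans
$sN_0$. Choosing $\tau$ in the first factor with $s\tau=-c$ gives
(ii).
\end{proof}

\begin{lemma}\label{le:base}
For $T_0$ as in Lemma~\ref{le:form} there is a cyclic extension $L/K$
of degree $p$ with $T_{L/K}\simeq T_0$, the image of $G_L$ being
$N_0$. We may take $K$ of characteristic $0$, of arbitrarily large
cardinality, and with $G_K$ pro-$p$.
\end{lemma}

\begin{proof}
We use a standard fact of valuation theory (see
\cite[\S2.1]{MS2}). If $\chr k=0$ and $V$ is the lexicographically
ordered direct sum of copies of $\Z_{(p)}$ indexed by a set $J'$,
then the generalized power series field $K=k((V))$ has
$G_K\simeq\Z_p^{J'}\rtimes G_k$, with $G_k$ acting by the cyclotomic
character. Let $k_0$ be a purely transcendental extension of $\Q$, as
large as we please.

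In case (i) let $k$ be an algebraic closure of $k_0$. In case (ii)
choose $\tau$ in a Sylow pro-$p$-subgroup of $G_{k_0}$ with
cyclotomic character $1+p$, and let $k$ be its fixed field, so that
$G_k=\langle\tau\rangle\simeq\Z_p$. In both cases let $J'$ be $J$
with one point added, and define $L$ by
\[
 G_L=(p\Z_p\times\Z_p^J)\rtimes G_k\ \subset\
 (\Z_p\times\Z_p^J)\rtimes G_k=G_K.
\]
Then $\Phi(G_L)=(p^2\Z_p\times p\Z_p^J)\rtimes G_k^p$, and the
quotient of $G_K$ by this subgroup is $T_0$. In case (iii) let $k$ be
a real closure of $k_0$, and take $J'=J$ and $G_L=\Z_2^J$. The
quotient is then $(\Z/2\Z)^J\times\Z/2\Z=T_0$.
\end{proof}

\begin{lemma}\label{le:free}
Let $L/K$ be cyclic of degree $p$ with group $G$, where $\chr K=0$
and $G_K$ is pro-$p$. Let $M=(\Fp G)^I$ with $|I|\le|K|$. Then
$M\rtimes T_{L/K}\simeq T_{E/F}$ for some $E/F$ with $\chr F=0$ and
$G_F$ pro-$p$.
\end{lemma}

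\begin{proof}
Put $A=G_K$, $T=M\rtimes T_{L/K}$ and $N=M\times G_L/\Phi(G_L)$. By
Puiseux's theorem, the union of the fields $K'((t^{1/n}))$, for
$K'/K$ finite and $n\ge1$, is algebraically closed. Letting $A$ act
on coefficients embeds $A$ in $G_{K(t)}$.

Regard $I$ as a subset of $K$, write $L=K(\alpha)$ with
$\alpha^p\in K$, and form the binomial series
\[
 y_{i,g}=\bigl(1+(i+g\alpha)t\bigr)^{1/p}\in L[[t]],
 \qquad i\in I,\ g\in G.
\]
The group $A$ permutes them by translating $g$. Their $p$th powers
are pairwise nonassociate primes of $\bar K[t]$, and so are
independent modulo $p$th powers in $\bar K(t)$. By Kummer theory, the
field generated over $\bar K(t)$ by the $y_{i,g}$ has Galois group
$M\rtimes A$ over $K(t)$. We obtain a surjection
$\varphi\colon G_{K(t)}\to T$ extending the natural map
$A\to T_{L/K}$.

A Sylow pro-$p$-subgroup of $G_{K(t)}$ containing $A$ maps onto $T$.
By Zorn's lemma and compactness, it has a subgroup $\Gamma$ which is
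minimal subject to $A\subset\Gamma$ and $\varphi(\Gamma)=T$. Put
$\Delta=\Gamma\cap\varphi^{-1}(N)$, and let $F$ and $E$ be the fixed
fields of $\Gamma$ and $\Delta$. Then $\varphi$ induces a surjection
$T_{E/F}=\Gamma/\Phi(\Delta)\to T$.

The profinite $\Fp G$-module $M$ is projective, because its dual is
free and hence injective. So some submodule $M'$ of
$\Delta/\Phi(\Delta)$ maps isomorphically onto $M$. The image $A'$ of
$A$ in $T_{E/F}$ maps isomorphically onto $T_{L/K}$, because
$\Phi(G_L)\subset\Phi(\Delta)$. Therefore the subgroup $M'A'$ maps
isomorphically onto $T$. By the minimality of $\Gamma$, it is all of
$T_{E/F}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
The three lemmas supply the required fields. Conversely, let $p$ be
odd and $T=T_{E/F}$. By Proposition~\ref{pr:key}(a),
\[
 s^{p-1}N=Z_{p-1}\subset Z_2\subset Z_1\subset W,
\]
and $W/Z_{p-1}$ is spanned by $c$. By Proposition~\ref{pr:key}(b),
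$u\le2$ and $Z_2=Z_{p-1}\ne W$. Hence $t_i=0$ for $3\le i<p$, while
$t_2$ is $1$ if $c\in sN$ and $0$ otherwise. That is, $t_2=u-1$.
\end{proof}

\section{The Hypotheses of Theorem~\ref{th:1}}\label{se:ex}

\begin{example*}
Let $p$ be odd and $T=\Fp G\rtimes B$, with $B$ as in
Lemma~\ref{le:form}(ii). By Lemmas~\ref{le:base} and~\ref{le:free},
$T=\Gamma/\Phi(\Delta)$ and $N=\Delta/\Phi(\Delta)$ for a pro-$p$
absolute Galois group $\Gamma$. Let $\rho$ generate the module
$\Fp G$, and set $\tau_1=\tau$ and $\tau_2=\tau+s^{p-2}\rho$. Then
\[
 s\tau_1=-c,\qquad s\tau_2=-c+s^{p-1}\rho.
\]
These two elements are linearly independent, are killed by $s$, and
lie outside $s^{p-1}N=\Fp s^{p-1}\rho$. Lifting to $\Gamma$, we get
$[\sigma,\tau_i]\notin\Psi$, ${}^2[\sigma,\tau_i]\in\Phi(\Delta)$ and
\[
 \langle[\sigma,\tau_1]\rangle\Phi(\Delta)\ne
 \langle[\sigma,\tau_2]\rangle\Phi(\Delta).
\]
So the absolute Galois group $\Gamma$ satisfies the printed
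hypothesis of \cite[Theorem~A.1(2)]{BLMS}. The proof there needs the
two lines to remain distinct modulo $T_{(p)}=s^{p-1}N$, which is the
hypothesis of Theorem~\ref{th:1}(2).
\end{example*}

\begin{remark*}
With this correction, Theorem~\ref{th:1} contains every obstruction
visible in $T=\Gamma/\Phi(\Delta)$. Suppose that none of its
hypotheses holds. The failure of (1) gives $Z_2=Z_{p-1}$, that of (2)
gives $t_2\le1$, and that of (3) gives $u\le2$. If $u=2$, then
$c\in Z_1\setminus Z_2$, so $t_2=1$. If $u=1$, then the kernel of a
character of $N$ that kills $sN$ but not $c$ provides a subgroup
$\Lambda$, and the failure of (1) for $e=1$ gives $t_2=0$. Thus
\eqref{eq:cond} holds, and $T$ arises from a pro-$p$ absolute Galois
group by Theorem~\ref{th:2}.
\end{remark*}

\end{document}
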